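\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\FB}{\mathbb B}
\newcommand{\CH}{\mathcal H}
\newcommand{\ltk}{{<}\kappa}
\newcommand{\rest}{\restriction}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\bv}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{MainTheorem}[theorem]{Main Theorem}
\newtheorem{MarkingLemma}[theorem]{Marking Lemma}
\newtheorem{PerfectLemma}[theorem]{Perfect Set Lemma}
\newtheorem{RealLemma}[theorem]{New Real Lemma}
\newtheorem{SeedLemma}[theorem]{Seed Lemma}
\newtheorem{FilterLemma}[theorem]{Filter Extension Lemma}

\title{Indestructible Weakly Compact Cardinals and the Necessity of
Supercompactness without Closure Points}
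\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the closure hypothesis from a theorem of Apter and Hamkins
on preparations for weak compactness. If a weakly compact cardinal
$\ka$ becomes indestructible after any nontrivial $\ka$-c.c.\ forcing,
then $\ka$ was strongly compact, and it was supercompact if the
forcing is proper or weakly homogeneous. If $\ka$ is indestructibly
weakly compact after any proper forcing that adds a real, of whatever
size, then $\ka$ is supercompact in an intermediate model. This proves
the Apter--Hamkins equiconsistency conjecture for such forcing
extensions. The unrestricted conjecture is not settled here.
\end{abstract}

\section{Introduction and Preliminaries}\label{s1}

Laver's preparation \cite{L} makes a supercompact cardinal $\ka$
indestructible by $\ltk$-directed closed forcing. Some applications,
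such as \cite{A83}, need only that $\ka$ stays weakly compact or
Ramsey, and one would like to obtain this much from a smaller
hypothesis. Apter and Hamkins \cite{AH} showed that forcing with a
closure point below $\ka$ cannot do so: if it makes the weak
compactness of $\ka$ indestructible, then $\ka$ was supercompact to
begin with. They conjectured that an indestructible weakly compact
cardinal is equiconsistent with a supercompact cardinal.

Their theorem does not address preparations whose tails fail to be
closed, such as Easton products, iterations of Prikry forcing, or
proper forcing in general. Our aim is to treat these. The Main
Theorem, stated and proved in Section \ref{s2}, contains theirs as a
special case, and it replaces closure either by a chain condition or
by properness and a new real. Section \ref{s3} gives the consequences
for consistency proofs, and Section \ref{s4} says what remains open.

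The closest earlier work is as follows. Hamkins \cite{H} extended the
arguments of \cite{AH} to extensions with the $\de$-approximation and
$\de$-cover properties for some $\de<\ka$; these properties must
persist after cardinals are collapsed to $\ka$. Usuba \cite{U} proved
that nontrivial $\ka$-c.c.\ forcing followed by $\ltk$-closed forcing
has the $\ka$-approximation property exactly when the first factor
adds no branch to a $\ka$-Suslin tree. Viale and Wei\ss\ \cite{VWe}
obtained lower bounds of strong compactness and supercompactness for
preparations of PFA, assuming the $\ka$-approximation and $\ka$-cover
properties. Goldberg \cite{G} showed how to enlarge suitable inner
models, without adding short sequences, so that a given supercompact
cardinal is supercompact in them. We borrow from all of these papers.
The two additional difficulties here are that our extensions need
have no approximation property, and that $\ka$ need not even be
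measurable in them.

Our notation follows \cite{J}, and $j[X]$ is the pointwise image of
$X$. A cardinal $\ka$ is \emph{indestructibly weakly compact} if it is
weakly compact after every $\ltk$-directed closed forcing, trivial
forcing included. Our proofs use this only for the collapses
$\Coll(\ka,\theta)$. An extension $V\subseteq W$ has the
\emph{$\de$-cover property} if every set of ordinals of size less than
$\de$ in $W$ is contained in one of size less than $\de$ in $V$. It
has the \emph{$\de$-approximation property} if a set of ordinals
$x\in W$ lies in $V$ whenever $x\cap\si\in V$ for all $\si\in V$ of
size less than $\de$ in $V$. A forcing has a \emph{closure point} at
$\de$ if it factors as a nontrivial forcing of size at most $\de$
followed by a ${\leq}\de$-strategically closed one. Such forcing has
the $\de^+$-approximation and $\de^+$-cover properties
\cite[Lemma 13]{H}. Finally, we use freely that a ground model is
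definable from parameters in its set forcing extensions.

\section{Indestructible Weakly Compact Cardinals}\label{s2}

Throughout, $W=V[G]$, where $G$ is $V$-generic for a set forcing
$\FP$, and $\ka$ is inaccessible in $W$. A set is \emph{small} if it
has size less than $\ka$. We need two definitions.

A set of ordinals $x$, in $W$ or in an extension of $W$, is
\emph{approximated} if $x\cap\si\in V$ for every small $\si\in V$. Say
that $x$ \emph{codes} $z$ if, read through the G\"odel pairing
function, it is a relation isomorphic to membership on the transitive
closure of $\{z\}$. Let $V^*$ be the class of sets coded by
approximated sets in $W$. Thus $V\subseteq V^*\subseteq W$, and
$V^*=V$ if the extension has the $\ka$-approximation property. In
general it is not evident that $V^*$ satisfies ZFC.

Adapting a term from \cite{G}, call the extension \emph{club
amenable} if there is an infinite $\de<\ka$ such that for every
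ordinal $\xi$ with $\de<\cof^W(\xi)<\ka$, the family
\[
\{\,S\in V\mid S\subseteq\{\zeta<\xi\mid\cof^V(\zeta)=\omega\}
\text{ and $S$ is stationary in $\xi$ in $W$}\,\}
\]
belongs to $V$. This holds if $\FP$ is weakly homogeneous, since
membership in the family is then decided by the trivial condition. It
holds if $\FP$ is proper, since the family then consists of those
sets of this form that are stationary in $V$. The same is true if
$\FP$ has a closure point at $\de<\ka$: the first factor has size less
than $\cof(\xi)$, and the second is proper.

\begin{MainTheorem}\label{main}
Suppose that $\ka$ is indestructibly weakly compact in $W=V[G]$.
\begin{enumerate}
\item If $\ka$ is weakly compact in $V$, the forcing $\FP$ is
$\ka$-c.c., and $W\neq V$, then $\ka$ is strongly compact in $V$. If
the extension is also club amenable, then $\ka$ is supercompact in
$V$.
\item Suppose that the extension is club amenable and that one of the
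following holds.
\begin{enumerate}
\item $\FP$ is $\ka$-c.c., and $W$ has a new bounded subset of $\ka$.
\item $W$ has a new real, and $([\la]^\omega)^V$ is stationary in $W$
for every uncountable $\la$.
\item $\FP$ has a closure point below $\ka$.
\end{enumerate}
Then $V^*$ is a model of ZFC with the same small sets of ordinals as
$V$, and $\ka$ is supercompact in $V^*$.
\end{enumerate}
\end{MainTheorem}

In case (c) we have $V^*=V$, so this case is the theorem of
\cite{AH}. Case (b) includes every proper forcing that adds a real,
with no assumption on its size, chain condition or approximation
properties. Part 1 applies to every nontrivial iteration of length
$\ka$ whose initial segments are small and which takes direct limits
stationarily often and at $\ka$, whatever the iterands may be. It also
applies to Easton products of Cohen forcing below $\ka$, which are
weakly homogeneous and have no closure point.

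The proof turns on the following property. Call the extension
$V\subseteq W$ \emph{stable at $\ka$} if every approximated set in a
$\ltk$-closed forcing extension of $W$ already belongs to $W$. If
stability fails, then $W$ contains a $\ltk$-closed forcing $\FQ$, a
condition $q_\emptyset$ and a name $\dot x$ for a function from some
ordinal $\la$ to $2$, such that $q_\emptyset$ forces $\dot x\notin W$
and $\dot x\rest\si\in V$ for all small $\si\subseteq\la$ in $V$. We
call this a \emph{counterexample}. No condition below $q_\emptyset$
decides every value of $\dot x$. Each can be extended to decide
$\dot x\rest\si$, for any such $\si$, and the decided value lies in
$V$.

Our first lemma should be compared with Usuba's theorem. It allows
$\FP$ to add branches to Suslin trees, and shows that closed forcing
afterwards adds no further approximated sets.

\begin{MarkingLemma}\label{mark}
If $\FP$ is $\ka$-c.c.\ and $W$ has a new bounded subset of $\ka$,
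then the extension is stable at $\ka$.
\end{MarkingLemma}

\begin{proof}
Suppose not. Working below a condition in $G$, we may assume that
$\FP$ forces that $\ka$ is inaccessible, and that we have names for a
counterexample on a fixed ordinal $\la$.

In $V$ we build a continuous increasing sequence
$\langle\si_\xi\mid\xi<\ka\rangle$ of small subsets of $\la$, starting
with $\si_0=\emptyset$. Along with it we build $\FP$-names for families
$\langle q_s\mid s\in2^\xi\rangle$ of conditions in $\FQ$, where
$2^\xi$ is computed in the extension. It will be forced that $q_s$
decides $\dot x\rest\si_\xi$ and extends $q_{s\rest\zeta}$ for all
$\zeta<\xi$. At limits, take unions of the $\si_\zeta$ and lower bounds
of the conditions. At a successor stage $\xi+1$, choose a name for a
function $s\mapsto\beta_s$ on $2^\xi$ such that $q_s$ does not decide
$\dot x(\beta_s)$. Its range is forced to be small, so by the chain
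condition it is forced to lie in a small set
$\si_{\xi+1}\supseteq\si_\xi$ of $V$. Then choose
$q_{s^\frown i}\leq q_s$, for $i<2$, forcing $\dot x(\beta_s)=i$ and
deciding $\dot x\rest\si_{\xi+1}$.

Let $R\in V$ be the tree whose level $\xi$ is $(2^{\si_\xi})^V$,
ordered by inclusion. It has size $\ka$. For $s\in2^\xi$, let $t_s$ be
the value of $\dot x\rest\si_\xi$ decided by $q_s$, and let $\dot T$
name the set of all $t_s$. It is forced that $\dot T$ is a nonempty
downward closed subtree of $R$, that each of its nodes has two
immediate successors in it, and that it is closed under unions of small
chains.

We now mark some nodes of $R$ with the labels $0$ and $1$, working in
$V$. Let $\FB$ be the complete subalgebra of the Boolean completion of
$\FP$ generated by the values $\bv{u\in\dot T}$ for $u\in R$. By the
chain condition, $|\FB|\leq\ka^{<\ka}=\ka$. Enumerate
$(\FB\setminus\{0\})\times R\times2$ in order type $\ka$, with each
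triple appearing cofinally often. Suppose that $(p,t,i)$ appears at
stage $\xi$. Look for a node $u\supsetneq t$ on level $\xi+1$ such that
$p\wedge\bv{u\in\dot T}\neq0$ and no node strictly between $t$ and $u$
has been marked. If there is one, mark one such $u$ with $i$. In the
end, each successor level has at most one marked node and the other
levels have none.

Call $u$ an \emph{$i$-successor} of $t$ if $u\supsetneq t$ is marked
with $i$ and no node strictly between them is marked. We claim it is
forced that every $t\in\dot T$ has an $i$-successor in $\dot T$, for
each $i<2$. Otherwise, for some $t$ and $i$,
\[
p=\bv{t\in\dot T}\wedge\neg\bigvee\{\,\bv{u\in\dot T}\mid
u\text{ is an $i$-successor of }t\,\}
\]
is a nonzero element of $\FB$. Take a stage $\xi$ above the level of
$t$ at which $(p,t,i)$ appears. In an extension by a generic containing
$p$, we can climb in $T$ from $t$ to level $\xi$ without meeting a
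marked node above $t$. Indeed, at each successor step one of the two
available nodes is unmarked, and at limits we take unions. One more
step gives a node $u\in T$ of the kind sought at stage $\xi$. So some
such $u$ was marked with $i$ at that stage. It is an $i$-successor of
$t$ with $p\wedge\bv{u\in\dot T}\neq0$, contradicting the definition
of $p$.

Now let $r:\de\to2$ be in $W$, where $\de<\ka$. Let $u_0$ be the root
of $T$, let $u_{\alpha+1}$ be an $r(\alpha)$-successor of $u_\alpha$ in
$T$, and take unions at limits. The marked nodes contained in $u_\de$
are exactly the $u_{\alpha+1}$ for $\alpha<\de$, and their labels spell
out $r$. Since $u_\de$ and the marking are in $V$, so is $r$. Thus $W$
has no new bounded subset of $\ka$, a contradiction.
\end{proof}

For case (b) we use a theorem of Groszek and Slaman
\cite[Theorem 2.4]{GS}. We include a short proof, using three reals in
the manner of Veli\v ckovi\'c and Woodin \cite{VWo}.

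\begin{PerfectLemma}\label{perfect}
Suppose that every countable set of reals of $V$ in $W$ is covered by
a countable set of $V$. If some nonempty perfect set
$K\subseteq2^\omega$ of $W$ is contained in $V$, then every real of $W$
is in $V$.
\end{PerfectLemma}

\begin{proof}
Choose a sequence $\langle d_n\mid n<\omega\rangle\in V$ whose range is
dense in $2^\omega$ and meets $K$ in a dense subset $D$ of $K$. For
$x\in2^\omega$, let $\ell_x(k)$ be the least $n$ with
$x\rest k\subseteq d_n$. Say that $x$ \emph{moves at $k$} if
$\ell_x(k+1)\neq\ell_x(k)$; this depends only on $x\rest(k+1)$. Members
of $D$ move only finitely often. If $x$ does not move at any $k\geq m$,
then $x=d_{\ell_x(m)}$, so any other real extending $x\rest m$ moves at
some $k\geq m$.

Given $r\in2^\omega$ in $W$, let $i_0=0$ and
$i_{n+1}=i_n+1+r(n)\pmod 3$. Start with $x_0,x_1,x_2\in D$ and a number
$m_0$ beyond all their moves. At step $n$, replace $x_{i_n}$ by a
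different member of $D$ with the same first $m_n$ digits, and choose
$m_{n+1}>m_n$ beyond its last move. The three sequences converge to
reals $y_0,y_1,y_2\in K\subseteq V$. In the interval $[m_n,m_{n+1})$
the real $y_{i_n}$ moves and the other two do not. Since
$i_{n+1}\neq i_n$, the order of the moves from $m_0$ on determines
$\langle i_n\mid n<\omega\rangle$. Hence $r\in V$.
\end{proof}

\begin{RealLemma}\label{real}
If $W$ has a new real and $([\la]^\omega)^V$ is stationary in $W$ for
every uncountable $\la$, then the extension is stable at $\ka$.
\end{RealLemma}

\begin{proof}
Suppose that $\FQ,q_\emptyset,\dot x,\la$ form a counterexample. In
$W$, choose a countable $Y\prec H_\chi$ containing these objects, with
$\chi$ large and $\si=Y\cap\la\in([\la]^\omega)^V$. Enumerate $\si$ in
$V$ as $\langle\beta_n\mid n<\omega\rangle$. By elementarity, we can
choose conditions $q_s\in Y$ for $s\in2^{<\omega}$, descending along
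branches, so that $q_s$ decides $\dot x(\beta_n)$ for $n<|s|$, and
$q_{s^\frown0}$ and $q_{s^\frown1}$ force opposite values of
$\dot x(\beta)$ for some $\beta\in\si$.

For $b\in2^\omega$, let $x_b(n)$ be the value of $\dot x(\beta_n)$
forced along $b$. The conditions $q_{b\rest k}$ have a lower bound,
which decides $\dot x\rest\si$, so $x_b\in V$. The map $b\mapsto x_b$
is continuous and injective, so its range is a perfect set contained in
$V$. The stationarity hypothesis implies the covering hypothesis of
Lemma \ref{perfect}. Hence $W$ has no new real, a contradiction.
\end{proof}

We turn to the large cardinal argument. It uses the chain condition
and the new real only through stability, so we prove the following
more general statement.

\begin{theorem}\label{transfer}
Suppose that $\ka$ is indestructibly weakly compact in $W$ and that
$V\subseteq W$ is stable at $\ka$.
\begin{enumerate}
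\item[(i)] If the extension has the $\ka$-approximation and $\ka$-cover
properties, then $\ka$ is strongly compact in $V$.
\item[(ii)] Suppose that the extension is club amenable, or that it has
the $\de$-approximation and $\de$-cover properties for some regular
$\de<\ka$. Then it has the $\ka$-cover property, and $V^*$ is a model
of ZFC whose sets of ordinals are exactly the approximated sets in $W$.
Moreover, $V^*$ has the same small sets of ordinals as $V$, and $\ka$
is supercompact in $V^*$.
\end{enumerate}
\end{theorem}

We first fix an embedding, obtained as in \cite{AH}; generic embeddings
of this kind are studied by Fuchs \cite{F2}. Let $\la$ be a regular
cardinal of $W$ above $\ka$ and $|\FP|$. Let $\eta>\la$ be a beth fixed
point of $W$, and let $\CH=H_\Theta^W$ for a regular $\Theta>\eta$. Let
$H$ be $W$-generic for $\Coll(\ka,|\CH|)$. In $W[H]$, take a transitive
model $\mathfrak M$ of ZFC without the power set axiom, of size $\ka$
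and closed under small sequences, containing $\CH$ and a bijection
$f:\ka\to\la$. Since $\ka$ is weakly compact in $W[H]$, there is an
elementary $j:\mathfrak M\to\mathfrak N$ with critical point $\ka$ and
$\mathfrak N$ transitive. Put
\[
M=j(\CH),\qquad N=j(V_\eta),
\]
where $V_\eta$ is the rank initial segment of the ground model. Then
$j\rest\CH:\CH\to M$ is elementary. The set $N$ is a transitive model
of Zermelo set theory with choice, and it is closed under transitive
closures, Mostowski collapses and its own rank initial segments.

Let $E$ be the well-order of $\ka$ induced by $f$. Since
$E=j(E)\cap(\ka\times\ka)$, both $E$ and $f$ are in $\mathfrak N$, and
so $\la<j(\ka)$. Since $j(f(\alpha))=j(f)(\alpha)$ for $\alpha<\ka$, the
map $j\rest\la$ is in $\mathfrak N$ too. In $\mathfrak M$ the set $\CH$
is closed under small sequences, so in $\mathfrak N$ the set $M$ is
closed under $\ka$-sequences. Therefore $f$ and $j\rest\la$ belong to
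$M$. We shall often use that every small set of ordinals $a\in W[H]$
lies in $W$, and that $j(a)=j[a]$ when $a\subseteq\la$.

The club amenable case of the next lemma is Solovay's stationary
partition argument, used in a similar way in \cite{G}. The other case
is the argument of \cite{AH}.

\begin{SeedLemma}\label{seed}
Under either hypothesis of Theorem \ref{transfer}(ii), $j[\la]\in N$.
\end{SeedLemma}

\begin{proof}
Suppose first that $\de$ witnesses club amenability. In $V$, partition
the ordinals below $\la$ of cofinality $\omega$ into stationary sets
$\langle S_\alpha\mid\alpha<\la\rangle$. They remain stationary in $W$
because $\la>|\FP|$, and in $W[H]$ because the collapse is countably
closed. Let $\langle S'_\beta\mid\beta<j(\la)\rangle$ be the image of
this partition under $j$, and let $\gamma=\sup j[\la]$. In both $M$ and
$W[H]$, the ordinals $\la$ and $\gamma$ have cofinality $\ka$. In
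particular $\gamma<j(\la)$. We claim that
\[
j[\la]=\{\,\beta<j(\la)\mid
M\models S'_\beta\cap\gamma\text{ is stationary in }\gamma\,\}.
\tag{$*$}
\]
Note that $j$ is continuous at each $\zeta<\la$ of cofinality $\omega$
in $W[H]$, since such a $\zeta$ has cofinality $\omega$ in $W$. If
$C\in M$ is club in $\gamma$, it follows that $j^{-1}[C]$ is unbounded
in $\la$ and closed under limits of $\omega$-sequences in $W[H]$. So it
meets each $S_\alpha$, and $C$ meets each $S'_{j(\alpha)}$.

Conversely, suppose that $S'_\beta\cap\gamma$ is stationary in $M$.
Since $j[\la]\in M$, the set $S'_\beta$ contains a limit point of
$j[\la]$ below $\gamma$. This point has cofinality $\omega$, so by
continuity it is $j(\zeta)$ for some $\zeta<\la$. By elementarity,
$\zeta$ belongs to some $S_\alpha$, and then $\beta=j(\alpha)$. This
proves $(*)$.

By club amenability, $\CH$ satisfies that for every $\xi<\la$ with
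$\de<\cof(\xi)<\ka$, the set of $\alpha$ for which $S_\alpha\cap\xi$ is
stationary belongs to $V_\eta$. Apply $j$ to this statement and take
$\xi=\gamma$. By $(*)$, we get $j[\la]\in N$.

Now suppose that the $\de$-approximation and $\de$-cover properties
hold. Let $a\in N$ be a subset of $j(\la)$ of order type less than
$\de$. Then $j^{-1}[a]$ belongs to $W$, so it is contained in some
$c\in(P_\de\la)^V$. Hence $a\cap j[\la]=a\cap j(c)\in N$. The
$\de$-approximation property for subsets of $\la$, transferred by $j$,
now gives $j[\la]\in N$.
\end{proof}

The last lemma adapts the lemma of the same name in \cite{AH}.

\begin{FilterLemma}\label{filter}
Assume stability, and assume that $V^*$ is a model of ZFC whose sets of
ordinals are exactly the approximated sets in $W$. Let
$D=(P_\ka\theta)^V$, where $\ka\leq\theta$ and $(2^{|D|})^W<\la$, and
let $s\in j(D)$. Then
\[
\mu=\{\,X\in V^*\mid X\subseteq D\text{ and }s\in j(X)\,\}
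\]
belongs to $V^*$ and is a $\ka$-complete ultrafilter there.
\end{FilterLemma}

\begin{proof}
In $V^*$, enumerate the subsets of $D$ as
$\langle X_i\mid i<\rho\rangle$, where $\rho<\la$. Let
$z=\{i<\rho\mid s\in j(X_i)\}$. Fix a small $a\subseteq\rho$ in $V$, and
put $b=z\cap a\in W$. Since $j(a)=j[a]$ and $j(b)=j[b]$, the point $s$
witnesses the image under $j$ of the statement
\[
\exists d\in D\ \forall i\in a\ (d\in X_i\leftrightarrow i\in b).
\]
So this statement is true, and $b=\{i\in a\mid d\in X_i\}$ for some
$d\in D$. Thus $b\in V^*$, so $b$ is approximated, and
$b=b\cap a\in V$. This shows that $z$ is approximated. By stability
$z\in W$, whence $z$ and $\mu$ are in $V^*$. The ultrafilter $\mu$ is
$\ka$-complete because $j$ has critical point $\ka$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
For (i), we have $V^*=V$. Given $\theta\geq\ka$, take $D$ and $\la$ as
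in Lemma \ref{filter}. The set $j[\theta]\in M$ has size less than
$j(\ka)$, so by the $\ka$-cover property and elementarity it is
contained in some $s\in j(D)$. The resulting $\mu\in V$ is a fine
$\ka$-complete measure on $P_\ka\theta$.

For (ii), Lemma \ref{seed} gives $j[\la]\in N$. Its increasing
enumeration $j\rest\la$ is then in $N$, and
$j[\la]\in j((P_\ka\la)^V)$ because $\la<j(\ka)$. If $a\subseteq\la$ is
a small set in $W$, then $j(a)\subseteq j[\la]$, so by elementarity $a$
is contained in a member of $(P_\ka\la)^V$. As $\la$ is arbitrarily
large, the $\ka$-cover property follows.

We next show that
\[
P(\la)\cap N=\{\,x\subseteq\la\mid x\in W
\text{ and $x$ is approximated}\,\}.
\tag{$**$}
\]
Suppose that $x\subseteq\la$ is in $W$ and approximated. Then
$x\cap\si\in V_\eta$ for every $\si\in(P_\ka\la)^V$. By elementarity,
$j[x]=j(x)\cap j[\la]$ is in $N$, and pulling back by $j\rest\la$ gives
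$x\in N$. Conversely, let $x\subseteq\la$ be in $N$, so that
$j[x]\in N$. For $\si\in(P_\ka\la)^V$ we have $x\cap\si\in W$ and
\[
j(x\cap\si)=j[x]\cap j(\si)\in N=j(V_\eta),
\]
so $x\cap\si\in V$. Thus $x$ is an approximated set in $W[H]$, and by
stability $x\in W$. This proves $(**)$.

Fix an ordinal $\alpha$. Choose $\la>|W_\alpha|^W$ so large that every
member of $V^*\cap W_\alpha$ has an approximated code in $W$ contained
in $\la$. We claim that, for the corresponding $N$,
\[
V^*\cap W_\alpha=\{\,z\in N\mid\operatorname{rank}(z)<\alpha\,\}.
\]
The inclusion from left to right follows from $(**)$ by taking
Mostowski collapses in $N$. For the other, let $z\in N$ have rank less
than $\alpha$. In $N$, well-order the transitive closure of $\{z\}$ so
that sets of smaller rank come first. If the order type were at least
$\la$, the first $\la$ elements would form a transitive set whose
membership relation is coded by a subset of $\la$ in $N$. By $(**)$
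this code lies in $W$, giving an injection of $\la$ into $W_\alpha$ in
$W$, which is impossible. So $z$ has a code in $P(\la)\cap N$, and
$z\in V^*$ by $(**)$.

Thus each rank initial segment of $V^*$ is a rank initial segment of
some $N$. Applying this at $\alpha+\omega$, we see that $V^*$ is
transitive and closed under the G\"odel operations, that
$V^*\cap W_\alpha\in V^*$, and that every set in $V^*$ has a
well-ordering in $V^*$. A transitive, almost universal class closed
under the G\"odel operations is an inner model of ZF
\cite[Theorem 13.9]{J}, so $V^*$ satisfies ZFC. By $(**)$, its sets of
ordinals are exactly the approximated sets in $W$. A small approximated
set is covered by a small set of $V$, and so lies in $V$. Hence $V$ and
$V^*$ have the same small sets of ordinals.

Finally, given $\theta\geq\ka$, take $D=(P_\ka\theta)^V=
(P_\ka\theta)^{V^*}$ and $\la$ as in Lemma \ref{filter}. The set
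$s=j[\theta]=j[\la]\cap j(\theta)$ belongs to $N$, and hence to $j(D)$.
The resulting measure $\mu\in V^*$ is fine. If $g\in V^*$ is a function
with $g(\si)\in\si$ for $\mu$-almost all $\si$, then
$j(g)(s)=j(\alpha)$ for some $\alpha<\theta$, so $g$ takes the value
$\alpha$ almost everywhere. Therefore $\mu$ is normal, and $\ka$ is
$\theta$-supercompact in $V^*$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For part 2, it suffices by Theorem \ref{transfer}(ii) to verify
stability. Cases (a) and (b) are Lemmas \ref{mark} and \ref{real}. In
case (c), $\FP$ followed by any $\ltk$-closed forcing still has a
closure point below $\ka$, so every approximated set in the combined
extension lies in $V$.

For part 1, the chain condition gives the $\ka$-cover property. We
recall the known argument for the $\ka$-approximation property.
Suppose that $p$ forces $\dot x$ to be the characteristic function of a
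new approximated set. For $\xi<\ka$, recursively choose $p_\xi\leq p$
deciding $\dot x\rest\{\beta_\zeta\mid\zeta<\xi\}$, an ordinal
$\beta_\xi$, and conditions $p^0_\xi,p^1_\xi\leq p_\xi$ such that
$p^i_\xi$ forces $\dot x(\beta_\xi)=i$. Whenever $\zeta<\xi$, there is
$i<2$ for which $p^i_\zeta$ and $p^i_\xi$ are incompatible. Since
$\ka\to(\ka)^2_2$ in $V$, there is an antichain of size $\ka$, a
contradiction.

So $V^*=V$. Since $W\neq V$, some small subset of a small set of $V$ is
new, and hence $W$ has a new bounded subset of $\ka$. The extension is
stable by Lemma \ref{mark}, and both assertions follow from Theorem
\ref{transfer}.
\end{proof}

Two examples explain the form of the Main Theorem. First, the forcing
must be required to add something. Starting from a supercompact
cardinal, Fuchs \cite{F1} obtained a model in which the least weakly
compact cardinal is indestructible. Trivial forcing over this model is
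$\ka$-c.c.\ and club amenable, but $\ka$ is not measurable.

Second, $V^*$ cannot be replaced by $V$ in part 2. Start with an
indestructibly supercompact $\ka$. Kunen \cite{K} defined a forcing
that adds a $\ka$-Suslin tree $S$ and that, when followed by forcing
with $S$, is equivalent to $\Add(\ka,1)$. Let $V$ be the model with the
tree. Over $V$, add a branch $b$ through $S$, which restores
supercompactness; then add a Cohen real; then perform a countably
closed Laver preparation. This forcing is $\ka$-c.c.\ and adds a real.
It is club amenable, because $S$ adds no small sets of ordinals and the
rest is proper. It makes $\ka$ indestructibly supercompact, although
$\ka$ is not weakly compact in $V$. Here $V^*=V[b]$.

\section{The Necessity of Supercompactness for Further Proof
Schemata}\label{s3}

The Main Theorem first yields an exact consistency strength.

\begin{theorem}\label{equi}
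The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a supercompact cardinal.
\item There is an indestructibly weakly compact cardinal, and the
universe is an extension of some ground model by a proper forcing that
adds a real.
\end{enumerate}
In fact, the second statement implies that every indestructibly weakly
compact cardinal is supercompact in an inner model.
\end{theorem}

\begin{proof}
Given a supercompact cardinal, add a Cohen real and then perform a
countably closed Laver preparation. This forcing is proper, and it
produces the second statement. Conversely, proper forcing is club
amenable and preserves the stationarity of $([\la]^\omega)^V$, so part
2(b) of the Main Theorem applies.
\end{proof}

The construction in \cite{A83} that is analyzed in \cite{AH} requires
infinitely many indestructible Ramsey cardinals. For such applications
we need one model in which all of them are supercompact. The model
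$V^*$ associated with the first cardinal serves.

\begin{theorem}\label{many}
Suppose that $\ka$ and $W$ satisfy the hypotheses of the first
assertion of part 1 of the Main Theorem, or those of part 2. Let $W'$
be $W$ or any $\ltk$-closed forcing extension of $W$. Then every
$\ka'>\ka$ that is indestructibly weakly compact in $W'$ is
supercompact in $V^*$.
\end{theorem}

\begin{proof}
We have shown that $V\subseteq W$ is stable at $\ka$ and has the
$\ka$-cover property, and that $V^*$ is a model of ZFC with the same
small sets of ordinals as $V$. By the intermediate model theorem, $W'$
is a set forcing extension of $V^*$, and this extension has the
$\ka$-cover property.

Let $x$ be a set of ordinals in a ${<}\ka'$-closed extension of $W'$,
and suppose that $x\cap\si\in V^*$ for every $\si\in V^*$ of size less
than $\ka$. These intersections lie in $V$, so $x$ is approximated.
Since $x$ belongs to a $\ltk$-closed extension of $W$, stability gives
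$x\in W$, and hence $x\in V^*$. It follows that $V^*\subseteq W'$ has
the $\ka$-approximation property, hence also the $\ka'$-approximation
property, and that it is stable at $\ka'$. Apply Theorem
\ref{transfer}(ii) to this extension, with $\ka'$ in place of $\ka$ and
$\de=\ka$.
\end{proof}

Thus if a proper forcing adds a real and produces $\omega$ many
indestructible Ramsey cardinals, then all of them are supercompact in a
single intermediate model. No such preparation can lower the
consistency strength of the hypothesis of $\omega$ many supercompact
cardinals.

For a single cardinal, club amenability can be omitted when the ground
model satisfies the Ultrapower Axiom. Goldberg \cite{GUA} proved from
that axiom that the least strongly compact cardinal is supercompact.
Part 1 of the Main Theorem therefore gives the following.

\begin{theorem}
Assume the Ultrapower Axiom. If some nontrivial $\ka$-c.c.\ forcing
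makes a weakly compact cardinal $\ka$ indestructibly weakly compact,
then there is a supercompact cardinal less than or equal to $\ka$.
\end{theorem}

\section{Concluding Remarks}\label{s4}

We have not proved the full conjecture of Apter and Hamkins, which is
Theorem \ref{equi} without the clause about a ground model. Our method
starts from a model that lacks some bounded subset of $\ka$, and we do
not know how to find a suitable one inside an arbitrary universe.
Fuchs's example shows that the omission of bounded sets is unavoidable
if $\ka$ itself is to be supercompact in an inner model: the least
weakly compact cardinal is not measurable in any inner model with the
same $V_\ka$.

We also do not know whether club amenability is needed for the
supercompactness conclusion in part 1 of the Main Theorem. Since any
$\ka$-c.c.\ forcing that makes $\ka$ supercompact can be followed by
the Laver preparation, removing this hypothesis would show that no
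$\ka$-c.c.\ forcing turns a weakly compact cardinal $\ka$ that is not
supercompact into one that is. A corresponding gap between strong
compactness and supercompactness occurs in \cite{VWe}.

\end{document}
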